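\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}{Property}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\noindent{\bf Proof:\ }}{\hfill$\Box$\medskip}

\begin{document}
\title{Constant-time distance queries by shrinking the aspect ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bartal, Gottlieb, Kopelowitz, Lewenstein and Roditty showed that $n$ points of
doubling dimension $\lambda$ admit a $(1+\eps)$-approximate distance oracle of size
$[\eps^{-O(\lambda)}+2^{O(\lambda\log\lambda)}]n$ whose query time is an absolute
constant. We give a short proof. A random tree of balls passes each query to a subset of
much smaller aspect ratio, and after three such passes the answer is read from a table.
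The expected construction time improves to
$2^{O(\lambda)}\log n+\eps^{-O(\lambda)}+2^{O(\lambda\log\lambda)}$ per point. The same
bound is the update time of a fully dynamic oracle, in which either the queries or the
updates can be bounded in the worst case, and the others in expectation.
\end{abstract}

\section{Introduction}

An approximate distance oracle replaces the $\binom n2$ distances of a metric space by a
much smaller structure, from which any one of them can be estimated quickly. It is
dynamic if points may be inserted and deleted. In general metrics, subquadratic space
rules out approximation factors below $3$~\cite{TZ05}. In metrics of low doubling
dimension $\lambda$, a factor of $1+\eps$ is possible in linear space, and the question
becomes how the query time depends on $\lambda$, $\eps$ and $n$. Bartal, Gottlieb,
Kopelowitz, Lewenstein and Roditty~\cite{BGKLR} showed that it need not depend on any of
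them. This paper gives a simpler proof of their result. Throughout, we abbreviate
\[
B=\eps^{-O(\lambda)}+2^{O(\lambda\log\lambda)} .
\]

\paragraph{Related work.}
Har-Peled and Mendel~\cite{HM06} obtained oracles of size $\eps^{-O(\lambda)}n$ with query
time $2^{O(\lambda)}$, or $O(\lambda)$ after polynomial preprocessing. The static oracle
of~\cite{BGKLR} removes the dependence on $\lambda$. It combines a net hierarchy, an
$O(\log n)$-approximate oracle for general metrics, snowflake embeddings built with the
Lov\'asz Local Lemma, word-parallel Euclidean distance computations, and jump trees. The
dynamic oracle of~\cite{BGKLR} further requires two dynamic embeddings and two backup
oracles. Later tree covers of doubling metrics, both static~\cite{CCLST25} and
dynamic~\cite{LL24}, also yield oracles, but with query times that grow with $\lambda$. We
know of no other proof of a query bound independent of $\lambda$.

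\paragraph{Our contribution.}
We use one reduction three times. Suppose the distances span $L$ binary scales, and
partition the points hierarchically by balls of random radius. With probability at least
$\frac12$, a given point avoids every boundary it meets by a $1/\poly(\lambda L/\eps)$
fraction of the scale. A lowest common ancestor query then finds its distance to any other
point up to a factor $\poly(\lambda L/\eps)$. What remains is a query on a local set
spanning only $O(\log(\lambda L/\eps))$ scales, which is the original problem with a
smaller $L$. Three rounds leave sets of $(\lambda\log\log n/\eps)^{O(\lambda)}$ points. We
can afford their full distance tables, because
$(\log\log n)^{O(\lambda)}\le 2^{O(\lambda\log\lambda)}\sqrt{\log n}$ and a word holds
$\log n$ bits. Points are processed one at a time, so the static and dynamic oracles are the
same structure. It relies on known results only for ancestor queries and approximate
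nearest neighbor search.

Several ingredients are borrowed. Ball carving with exponential radii is due to
Bartal~\cite{Bar96}; it was used online in~\cite{IMSZ10}, and with a loss of only
$O(\lambda)$ in~\cite{BGKLR,BFT24}. Sending badly placed points on to a fresh tree is the
Ramsey chain of Mendel and Naor~\cite{MN07}. Using a coarse tree to pass to polynomial
aspect ratio goes back to~\cite{HM06}, and narrowing the range of scales in stages that
end in a table is the plan of~\cite{BGKLR}. What we add is that a single reduction can
carry out every stage, and that bit-packing the last table makes embeddings unnecessary.

Table~\ref{tab:results} compares the bounds. Theorem~\ref{thm:static} is the static theorem
of~\cite{BGKLR} with a faster construction. Theorem~\ref{thm:dynamic}(b) is their dynamic
result of expected constant query time with worst-case updates, and
Theorem~\ref{thm:dynamic}(a) gives worst-case constant query time with expected updates.
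One combination is not reproved here. By running their two deterministic backup oracles on
the side, Bartal et al.\ also cap the worst-case query time at
$\min\{2^{O(\lambda)},O(\log^2\log n)\}$ while keeping worst-case updates. Our form (a) has
a better cap, but its size and update bounds hold in expectation. To have the cap in form
(b), one must still run those two oracles beside it.

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{||c|c|c|c||}
\hline
Reference & Static construction & Query time & Space\\
\hline\hline
\cite{HM06} & $\poly(n)$ & $O(\lambda)$ & $\eps^{-O(\lambda)}n$\\ \hline
\cite{BGKLR} & $[2^{O(\lambda)}\log^3 n+B]n$* & $O(1)$ & $Bn$\\ \hline
Theorem~\ref{thm:static} & $[2^{O(\lambda)}\log n+B]n$* & $O(1)$ & $Bn$\\
\hline\hline
Reference & Dynamic updates & Query time & Space\\
\hline\hline
\cite{BGKLR} & $2^{O(\lambda)}\log n+B$ & $O(1)$* & $Bn$\\ \hline
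Theorem~\ref{thm:dynamic}(a) & $[2^{O(\lambda)}\log n+B]$* & $O(1)$ & $Bn$*\\ \hline
Theorem~\ref{thm:dynamic}(b) & $2^{O(\lambda)}\log n+B$ & $O(1)$* & $Bn$\\ \hline
\end{tabular}
\caption{Oracles with approximation $1+\eps$. Starred bounds are expected values.}
\label{tab:results}
\end{table}

\paragraph{Paper outline.}
Section~\ref{sec:prelim} fixes the model and the cited tools. Section~\ref{sec:backbone}
describes the tree and the reduction, and Section~\ref{sec:main} assembles the oracles.
Section~\ref{sec:backup} derives form (b) of the dynamic oracle. Two short proofs are
deferred to Section~\ref{sec:technical}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Doubling dimension.}
All points come from a metric space $(X,d)$ in which every ball can be covered by
$2^\lambda$ balls of half the radius, for a known integer $\lambda\ge1$. We assume
$0<\eps\le\frac12$, and logarithms are to base $2$. Halving the radius $t+1$ times gives
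the following.

\begin{property}[Packing]\label{prop:packing}
A ball of radius $2^tr$ contains at most $2^{\lambda(t+1)}$ points whose pairwise
distances exceed $r$.
\end{property}

A set has \emph{span} $L$ if all distances between its distinct points lie in $(2,2^L]$,
measured in a unit that is fixed in advance. Such a set has at most $2^{\lambda L}$ points.

\paragraph{Model.}
We use the floating-point word RAM of~\cite{HM06}. A word holds a distance or
$\Omega(\log(n\lambda/\eps))$ bits. Arithmetic, floors, logarithms and drawing an
exponential random variable take unit time, and space is counted in words. The function
$d$ can be evaluated in unit time during construction and updates, including on deleted
points, but is never evaluated by a query. An insertion returns a handle, and a query
supplies the handles of two distinct points. The sequence of operations is independent of
our random choices. Randomness affects the costs, but never the approximation guarantee.

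\paragraph{Ancestor queries.}
A rooted tree that grows by the addition of leaves can be maintained in linear space so
that adding a leaf, finding the lowest common ancestor of two nodes~\cite{CH05}, and
finding the ancestor of a node at a given depth~\cite{AH00} each take $O(1)$ worst-case
time.

\paragraph{Nearest neighbor query.}
Cole and Gottlieb~\cite{CG06} maintain a set $Q$ of at most $N$ points deterministically in
linear space. In $2^{O(\lambda)}\log N$ worst-case time their structure can insert a point,
or return for a given $p\in X$ a point $q\in Q$ with $d(p,q)\le 2d(p,Q)$. We call $q$ a
\emph{near neighbor} of $p$.

\section{Construction backbone}\label{sec:backbone}

Let $p_1,p_2,\dots$ be a sequence of at most $N$ distinct points. Given a parameter
$0<\eta\le\frac12$, put
\[
K=8^\lambda,\qquad \beta=\ln(2K/\eta),\qquad \mu=\eta/(4\beta),
\]
so that $\mu<\frac12$ and $1/\mu=O(\lambda/\eta^2)$. For every point $c$ and integer $i$
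let
\[
r(c,i)=2^i\min\{1+E_{c,i}/\beta,\ 2\}\in[2^i,2^{i+1}],
\]
where the $E_{c,i}$ are independent exponential variables of mean $1$.

The \emph{carving tree} partitions the points into \emph{clusters} at every level
$i\in\mathbb Z$. When $2^i$ is at least the diameter there is one cluster, with center
$p_1$. A cluster of level $i+1$ is split into \emph{children} as follows. Its earliest
unassigned point $c$ becomes the center of a new child, denoted $(c,i)$, which takes all
unassigned points of the cluster within distance $r(c,i)$ of $c$. This is repeated until
no point is left. The centers of the children are more than $2^i$ apart and lie in a ball
of radius $2^{i+2}$, so there are at most $K$ children.

The center of a cluster is also the center of its first child. Hence each $p\ne p_1$ is a
center exactly at the levels $i\le\ell(p)$, for some \emph{birth level} $\ell(p)$. At
level $i$, we say that $p$ \emph{examines} the children of its level-$(i+1)$ cluster in
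order, up to and including its own. Its \emph{margin} is
\[
m_i(p)=\min\bigl\{\,2^{-i}\,|d(p,c)-r(c,i)| \;:\; p \text{ examines } (c,i)\,\bigr\}.
\]
The margin is at least $1$ at levels below $\ell(p)$, and at all levels for $p_1$.

Appending a point changes neither the clusters nor the margins of earlier points. The new
point \emph{descends} the tree: at each level it enters the first child whose ball
contains it, and it is born when there is no such child.

\paragraph{Structural lemmas.}
We say that a level \emph{separates} two points if they lie in different clusters there.

\begin{lemma}\label{lem:separate}
If $i$ is the highest level separating $x$ and $y$, then $d(x,y)\ge 2^i m_i(x)$.
\end{lemma}

\begin{proof}
Their level-$i$ clusters are siblings. Let $(c,i)$ be the earlier one. It is examined by
$x$, and exactly one of $x,y$ is within distance $r(c,i)$ of $c$. So
$|d(x,c)-r(c,i)|\le|d(x,c)-d(y,c)|\le d(x,y)$.
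\end{proof}

The next two lemmas are proved in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:margin}
For every point $p$ and level $i$, $\Pr[m_i(p)\le\mu]\le\eta$.
\end{lemma}

\begin{lemma}\label{lem:descend}
The carving tree can be stored in $O(1)$ words per point. Given a new point $p$, a level
$j>\ell(p)$ and the center of the level-$j$ cluster of $p$, we can insert $p$ and test
whether $m_i(p)>\mu$ for all $i<j$ in time $O(K(j-\ell(p))+\log N)$.
\end{lemma}

\paragraph{The skeleton.}
Given a second parameter $0<\delta\le\mu$, let $s=\lceil\log(6/(\eps\delta))\rceil$. We
call level $ks$ \emph{tier} $k$, and write $c_k(p)$ for the center of the tier-$k$ cluster
of $p$. The highest tier at which $p$ is a center is $h(p)=\lfloor\ell(p)/s\rfloor$, with
$h(p_1)=\infty$.

The \emph{skeleton} is the tree on the points in which the parent of $p$ is
$c_{h(p)+1}(p)$. It grows by leaves, and $h$ increases strictly towards its root $p_1$. A
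point shares with its parent all clusters at tiers above $h(p)$. Therefore
\begin{equation}\label{eq:center}
c_k(p)\text{ is the first point with $h\ge k$ on the skeleton path from $p$ to the root.}
\end{equation}
In particular, a binary search with ancestor queries finds $c_k(p)$ in $O(\log N)$ time.
For a new point $p$ born as a child of the cluster $(c,\ell(p)+1)$, we have
$c_k(p)=c_k(c)$ for all $k>h(p)$, which gives its parent in the skeleton.

\paragraph{Local sets.}
Consider a cluster of tier $k+1$ with center $z$, and put $u=2^{(k-1)s}$. Its
\emph{members} are those of its points that are centers at tier $k-1$. These are $z$ and
the points $p$ of the cluster with $h(p)\in\{k-1,k\}$.

Its \emph{local set} $Q$ is obtained by thinning the members. When the second member
arrives we create $Q=\{z\}$, and $z$ is its own \emph{proxy}. Each member $p\ne z$ asks on
arrival for a near neighbor $q\in Q$. If $d(p,q)\le u$, then $q$ is the proxy of $p$.
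Otherwise $p$ is added to $Q$ and is its own proxy. All distances in $Q$ exceed $u/2$ and
are at most $2^{(k+1)s+2}=2^{2s+2}u$. In units of $u/4$, therefore, \emph{every local set
has span $2s+4$}.

A point $p$ is a non-central member of just two clusters, at tiers $h(p)+1$ and $h(p)+2$.
It stores pointers to their local sets and to its proxies there, and each center keeps its
local sets in a search tree ordered by tier. So a new point causes \emph{at most four
insertions into local sets}, counting those of centers. Maintaining the skeleton and the
proxies costs $2^{O(\lambda)}\log N$ time and $2^{O(\lambda)}$ words per point.

\begin{lemma}[Reduction]\label{lem:reduce}
Given $x\ne y$, we can find in $O(1)$ time a local set and points $x',y'$ in it with the
following property. If $x$ or $y$ has margin at least $\delta$ at the highest level
separating them, then $|d(x',y')-d(x,y)|\le\eps\, d(x,y)$.
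\end{lemma}

\begin{proof}
Let $z$ be the lowest common ancestor of $x,y$ in the skeleton. Let $x_1,x_2$ be the first
two points after $z$ on the path down to $x$, and define $y_1,y_2$ likewise, ignoring any
that do not exist. Put $k=\max\{h(x_1),h(y_1)\}$. By~\eqref{eq:center},
$c_{k+1}(x)=c_{k+1}(y)=z$ and $c_k(x)\ne c_k(y)$.

As $h$ decreases strictly down the skeleton, $c_{k-1}(x)$ is one of $z,x_1,x_2$, and
$c_{k-1}(y)$ is one of $z,y_1,y_2$. So both are found with $O(1)$ ancestor queries. They
are distinct members of the tier-$(k+1)$ cluster centered at $z$, so at least one of them
points to its local set. Let $x',y'$ be their proxies in that set.

With $u=2^{(k-1)s}$, a point is within $2u$ of its tier-$(k-1)$ center, which is within
$u$ of its proxy. Hence $|d(x',y')-d(x,y)|\le6u$. Level $ks$ separates $x$ and $y$, so
Lemma~\ref{lem:separate} gives $d(x,y)\ge\delta2^{ks}=\delta2^su\ge6u/\eps$.
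\end{proof}

\paragraph{Deletions.}
Standard global rebuilding~\cite{Ove83} reduces the dynamic problem to insertions with a
known capacity $N$. A deleted point stays in the structure, and is reused if it is inserted
again. A phase that starts with $n$ points lasts $\max\{1,\lceil n/4\rceil\}$ updates.
During the phase the current structure answers queries. Meanwhile a new structure of
capacity $N=2n+16$ receives the new points and four of the old points per update, and it
takes over for the next phase. Discarded structures are freed at the same pace. Thus an
update costs $O(1)$ insertions into structures of capacity $O(n)$, and $O(1)$ structures
exist at any time.

\section{Oracle queries in $O(1)$ time}\label{sec:main}

\subsection{Static oracle}\label{sec:static}

\begin{theorem}\label{thm:static}
Every set of $n$ points has a $(1+\eps)$-approximate distance oracle with $O(1)$
worst-case query time and size $[\eps^{-O(\lambda)}+2^{O(\lambda\log\lambda)}]n$. It can be
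constructed in expected time
$[2^{O(\lambda)}\log n+\eps^{-O(\lambda)}+2^{O(\lambda\log\lambda)}]n$.
\end{theorem}

We construct an insertion-only oracle of capacity $N\ge16$ that uses, in expectation, $B$
words per point and time $U=2^{O(\lambda)}\log N+B$ per insertion. Step 1 handles the input.
Each of its local sets is handled by Step 2, and each local set arising there is handled by
Step 2 again. The local sets of this third round are stored by Step 3. Every tree has its
own independent radii.

\paragraph{Step 1: from arbitrary distances to span $O(\log(\lambda N/\eps))$.}
Build one carving tree with $\eta=\eps/(3\lambda N^3)$ and $\delta=\mu/N$. Then
$s=O(\log(\lambda N/\eps))$. Call the tree \emph{bad} if $m_i(p)\le\mu$ for some $p$ and
$i$. This inequality requires a point whose distance from $p$ lies in $[2^{i-1},2^{i+2})$,
which leaves at most $3N$ levels for each $p$. By Lemma~\ref{lem:margin},
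\begin{equation}\label{eq:bad}
\Pr[\text{the tree is bad}]\le3N^2\eta=\eps/(\lambda N).
\end{equation}

We cannot afford to visit all levels, so we start each descent from a near neighbor, and
maintain the invariant
\[
m_i(p_t)>(N+1-t)\,\delta\qquad\text{for all $i$ and $t$.}
\]
To insert $p=p_t$ with $t>1$, find a near neighbor $q$ among the earlier points, and let
$\rho=d(p,q)$. Let $j=ks$ be the least multiple of $s$ with $\delta2^j\ge\rho$. All margins
of $q$ exceed $\delta$, so by Lemma~\ref{lem:separate} no level $i\ge j$ separates $p$ from
$q$. At these levels they examine the same clusters, so $m_i(p)\ge m_i(q)-\delta$ and $p$
inherits the invariant.

Now descend from $c_k(q)$, testing that the margins below level $j$ exceed $\mu=N\delta$.
The center of the level-$(\ell(p)+1)$ cluster of $p$ is an earlier point, so
$\rho/2\le2^{\ell(p)+2}$. Since also $2^j<2^s\rho/\delta$, we get $j-\ell(p)=O(s)$, and the
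descent takes $O(Ks+\log N)$ time. If the test succeeds, the invariant holds. If it fails,
the tree is bad, and we \emph{restart}: we discard everything and insert the points again
with fresh randomness.

All margins exceed $\delta$, so Lemma~\ref{lem:reduce} applies to every query.

\paragraph{Step 2: from span $L$ to span $O(\log(\lambda L/\eps))$.}
Take $\eta=\eps/(\lambda L^2)$ and $\delta=\mu$, so that $s=O(\log(\lambda L/\eps))$. In a
carving tree of a set of span $L$, level $L$ has a single cluster and level $0$ consists of
singletons. A descent from level $L$ therefore takes $O(KL+\log N)$ time, and only the
levels $0,\dots,L-1$ can be the highest to separate two points. Call a point \emph{safe} in
the tree if its margins at these levels exceed $\mu$. By Lemma~\ref{lem:margin},
\begin{equation}\label{eq:unsafe}
\Pr[p\text{ is not safe}]\le L\eta=\eps/(\lambda L)\le\tfrac12 .
\end{equation}

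We keep a chain of carving trees $T_1,T_2,\dots$, each with its own skeleton and local
sets. A new point $p$ is inserted into $T_1,T_2,\dots$ in turn, up to and including the
first tree $T_{\tau(p)}$ in which it is safe. This terminates, since the first point of a
tree is safe. The point stores an array of its $\tau(p)$ handles. The sequence of points
that enter a tree is determined by the radii of earlier trees, so~\eqref{eq:unsafe} holds
conditionally on those radii. Hence the expected value of $\tau(p)$ is at most $2$.

A query $x,y$ uses the tree with index $\min\{\tau(x),\tau(y)\}$. Both points were inserted
there and one of them is safe there, so Lemma~\ref{lem:reduce} applies.

\paragraph{Step 3: the table.}
In a set of span $L$, number the points in order of arrival. A new point $p$ stores a row
containing $\lfloor d(p,q)/\eps\rfloor$ for every earlier point $q$, packed at
$O(L+\log(1/\eps))$ bits per entry. A query reads one entry from the row of the later
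point. The error is at most $\eps$, which is less than $\eps\,d(p,q)$.

\paragraph{Analysis.}
The three rounds produce local sets of spans
\[
L_1=O(\log(\lambda N/\eps)),\qquad L_2=O(\log(\lambda L_1/\eps)),\qquad
L_3=O(\log(\lambda L_2/\eps)).
\]
With $v=\log\log N$, this gives $2^{L_3}\le(\lambda v/\eps)^{O(1)}$. So a table entry
occupies $O(1)$ words. A row has at most $2^{\lambda L_3}$ entries, and at most
$(\lambda v/\eps)^a$ bits for some integer $a=O(\lambda)$. Since $e^{v/3}\ge(v/3)^a/a!$
and $e^{1/3}<\sqrt2$,
\[
v^a\le(3a)^a\,2^{v/2}=(3a)^a\sqrt{\log N}.
\]
Thus a row has at most $M\sqrt{\log N}$ bits, where $M=(\lambda/\eps)^{O(\lambda)}$. It
fits in $O(M)$ words, and it is computed in time $O(M\sqrt{\log N})=O(M^2+\log N)$.
Moreover $M^2\le\max\{\lambda,1/\eps\}^{O(\lambda)}\le B$.

An insertion causes at most four insertions into Step 2. Each insertion into Step 2 causes
at most eight insertions into the next round in expectation, conditionally on the earlier
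rounds. So a new point leads to $O(1)$ expected insertions into trees and tables. A tree
insertion costs $2^{O(\lambda)}\log(\lambda N/\eps)$ time and $2^{O(\lambda)}$ words.
Apart from restarts, this gives expected time $O(U)$ and $O(B)$ expected words per
insertion. By~\eqref{eq:bad}, all restarts together have expected cost
$\sum_{g\ge1}N^{-g}\cdot O(NU)=O(U)$.

A query applies Lemma~\ref{lem:reduce} three times and reads one entry. It takes $O(1)$
time in the worst case, and its result lies between $(1-\eps)^4d(x,y)$ and
$(1+\eps)^4d(x,y)$. Dividing the result by $(1-\eps)^4$, and running the construction with
$\eps/20$ in place of $\eps$, gives a value in $[d(x,y),(1+\eps)d(x,y)]$.

To obtain Theorem~\ref{thm:static}, insert the $n$ points with $N=\max\{n,16\}$. Repeat the
construction if the size exceeds twice the bound on its expectation. By Markov's inequality
the expected number of attempts is at most two. \hfill$\Box$

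\subsection{Dynamic oracle}\label{sec:dynamic}

\begin{theorem}\label{thm:dynamic}
There is a fully dynamic $(1+\eps)$-approximate distance oracle with $O(1)$ query time,
size $[\eps^{-O(\lambda)}+2^{O(\lambda\log\lambda)}]n$, and time
$2^{O(\lambda)}\log n+\eps^{-O(\lambda)}+2^{O(\lambda\log\lambda)}$ per update, in each of
the following two forms.
\begin{enumerate}
\item[(a)] The query bound holds in the worst case, and the other two in expectation.
\item[(b)] The size and update bounds hold in the worst case, and the query bound in
expectation.
\end{enumerate}
\end{theorem}

Form (a) is the insertion-only oracle of Section~\ref{sec:static}, with deletions handled
as in Section~\ref{sec:backbone}. Form (b) is proved in the next section.

\section{Backup oracle}\label{sec:backup}

For form (b) we never retry an insertion. The rare queries that would have needed a retry
go to the usual net hierarchy, which we search naively.

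\paragraph{The hierarchy.}
This section alone uses the hierarchy of Cole and Gottlieb~\cite{CG06} with neighbor
links~\cite{GGN04,GR08}. We quote it in the form taken as background
in~\cite[Sections 2--3]{BGKLR}. For a parameter $b\ge6$, it consists of nested sets
$Y_i\supseteq Y_{i+1}$, containing all points at low levels and one point at high levels.
The points of $Y_i$ are at least $5^{i-1}$ apart. Each has a parent in $Y_{i+1}$ within
distance $5^{i+1}$, and stores its distances to its \emph{neighbors}, the other points of
$Y_i$ within distance $b5^i$. Internal nodes with one child and no neighbor are left
implicit. The hierarchy is deterministic, occupies $b^{O(\lambda)}$ words per point, and
supports an insertion in $2^{O(\lambda)}\log N+b^{O(\lambda)}$ worst-case time.

Take $b=24/\eps$. The level-$i$ ancestors $x_i,y_i$ of $x,y$ are within $2\cdot5^i$ of
them. At the lowest level with $d(x_i,y_i)\le b5^i$ we have $d(x,y)\ge(b-4)5^{i-1}$, and so
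\[
|d(x_i,y_i)-d(x,y)|\le4\cdot5^i\le\eps\,d(x,y).
\]
In particular $x_i\ne y_i$, so these two nodes are neighbors and are explicit. We find them
by climbing the two root paths together. With the neighbors kept in search trees, this
takes $O(\lambda\log(1/\eps))$ time per node.

If the ancestor of $x$ at level $i$ has a neighbor or two children, then some point is at
distance between $\Omega(5^i)$ and $O(b5^i)$ from $x$. So a root path has
$O(N\log(1/\eps))$ explicit nodes, and $O(L+\log(1/\eps))$ in a set of span $L$. The query
time is therefore $O(\lambda N/\eps)$ in general, and $O(\lambda L/\eps)$ for span $L$.

\paragraph{Proof of Theorem~\ref{thm:dynamic}(b).}
Keep such a backup for the whole point set, and one for each set handled by Step 2. If the
test in Step 1 fails, abandon that tree instead of restarting, and send all queries to the
backup until global rebuilding replaces the structure. In Step 2 keep only $T_1$, and send
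a query to the backup when neither of its points is safe.

Every insertion now causes at most four insertions in the next round, so the size and
update bounds hold in the worst case. Fix a query. By~\eqref{eq:bad}, it calls the top
backup with probability at most $\eps/(\lambda N)$. The set and the pair of points that
reach a later round are determined by the earlier rounds. So by~\eqref{eq:unsafe}, the
query calls the backup of a set of span $L$ with conditional probability at most
$\eps/(\lambda L)$. Each of the three rounds thus adds $O(1)$ to the expected query time.
\hfill$\Box$

\section{Technical lemmas}\label{sec:technical}

\subsection{Margins: proof of Lemma~\ref{lem:margin}}

Fix the radii at all levels above $i$. This fixes the level-$(i+1)$ cluster of $p$. Reveal
the radii of its children in order. The center $c$ of each child is determined by the radii
revealed before it, so $E_{c,i}$ is a fresh exponential variable. Write
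$\tilde r=2^i(1+E_{c,i}/\beta)$ for the uncapped radius. There are at most $K$ children, so
the probability that $\tilde r\ne r(c,i)$ for one of them is at most $Ke^{-\beta}=\eta/2$.

Say that a child \emph{reaches} $p$ if $\tilde r\ge d(p,c)-\mu2^i$. The child containing
$p$ does so; consider the first child that does. Condition on the earlier children and on
this one reaching $p$. By memorylessness, the probability that
$\tilde r\le d(p,c)+\mu2^i$ is at most $1-e^{-2\mu\beta}\le\eta/2$.

If neither of these two events occurs, then $p$ lies outside the earlier balls and inside
this one, in each case by more than $\mu2^i$. Hence $m_i(p)>\mu$. \hfill$\Box$

\subsection{Storing the tree: proof of Lemma~\ref{lem:descend}}

Keep a \emph{record} for the cluster $(c,i)$ if $i=\ell(c)$, or if one of $(c,i+1)$,
$(c,i)$, $(c,i-1)$ has at least two children. The record holds the radius and the ordered
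list of children. A birth at level $\ell$ under $(c,\ell+1)$ creates at most four records:
one for the new cluster, and those of $(c,\ell)$, $(c,\ell+1)$ and $(c,\ell+2)$. The space
is therefore $O(1)$ words per point.

Suppose $(c,i)$ has no record. Then every point that examines it lies in $(c,i-2)$, and so
within $2^{i-1}$ of $c$. Whatever the value of $r(c,i)$, such a point is inside the ball by
at least $2^{i-1}>\mu2^i$. No assignment or test has depended on this radius. We may thus
postpone drawing it until the record is created, or until a point farther than $2^{i-1}$
from $c$ examines the cluster. Such a point cannot lie in $(c,i-2)$, so its insertion
creates the record.

The records of each center are kept in a list sorted by level, and also in a balanced
search tree. One search locates the start of the descent. After that, the descent either
moves down the list of the current center or jumps to the head of another center's list,
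and it spends $O(K)$ time per level. Adding the new records takes $O(\log N)$ time.
\hfill$\Box$

\end{document}
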